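\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PE}{\mathbb{P}}
\newcommand{\ES}{\mathbb{E}}
\newcommand{\Ione}{\mathcal{I}_{SDE}}
\newcommand{\Itwo}{\mathcal{I}_{DSDS}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Confluence of duplicated diffusions:\\ a short proof by logarithmic cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemaire, Pag\`es and Panloup gave an integral criterion under which two solutions of a stochastic differential equation, driven by one Brownian motion, have no invariant distribution off the diagonal. They also gave a pointwise criterion under which the two solutions approach each other almost surely. We derive both criteria from a single application of It\^o's formula to a bounded test function. The proof uses neither extremal invariant distributions nor an ergodic theorem, and it removes the weak compactness assumption of the original statement. We also give a short proof of their one-dimensional theorem.
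\end{abstract}

\noindent\textit{AMS classification}: 60J60, 60H10, 60G10.

\section{Introduction and motivations}

Richardson--Romberg extrapolation reduces the bias in the simulation of an invariant distribution by combining two Euler schemes. Lemaire, Pag\`es and Panloup \cite{LPP} showed that it leaves the asymptotic variance unchanged when the schemes share their noise, provided that the underlying pair of diffusions has only one invariant distribution. This note is about the theorem by which they check that condition.

Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times q}$, let $W$ be a $q$-dimensional $(\mathcal F_t)$-Brownian motion, and let $X^x$ solve
\[
(SDE)\qquad dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x .
\]
The \emph{duplicated system} $(DSDS)$, or two-point motion, is $Z_t=(X^x_t,X^y_t)$. The transition semi-groups of $X$ and $Z$ are denoted by $(P_t)$ and $(Q_t)$, and their sets of invariant distributions by $\Ione$ and $\Itwo$. The marginals of an element of $\Itwo$ belong to $\Ione$. The diagonal $\Delta\subset\R^d\times\R^d$ is absorbing, and if $\nu\in\Ione$, then its image $\nu_\Delta$ under $x\mapsto(x,x)$ belongs to $\Itwo$. \emph{Weak confluence} means that $\Itwo=\{\nu_\Delta\}$. \emph{Pathwise confluence} means that $X^x_t-X^y_t\to0$ $a.s.$ for all $x,y$.

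\medskip
\noindent$\rhd$ \emph{Reduction to the diagonal.} For a distribution $\pi$ on $\R^d\times\R^d$, set $\pi_t=\frac1t\int_0^t\pi Q_s\,ds$. The following form of the Krylov--Bogolyubov argument is also used in \cite{LPP}.

\begin{lemma}\label{lem:KB}
Assume that $(Q_t)$ is Feller and that every $\mu\in\Itwo$ is carried by $\Delta$.

\smallskip
\noindent$(a)$ If $\nu\in\Ione$, then $\Ione=\{\nu\}$ and $\Itwo=\{\nu_\Delta\}$.

\smallskip
\noindent$(b)$ Let $V\ge0$ be continuous and zero on $\Delta$, and let both marginals of $(\pi_t)_{t\ge1}$ be tight. If $V(Z_t)$ converges $\PE_\pi$-$a.s.$, then its limit is $0$.
\end{lemma}

\begin{proof}
When its marginals are tight, $(\pi_t)$ has a weak limit $\mu$ along some sequence $t_k\to\infty$. For bounded continuous $\phi$ we have $|\pi_t(Q_s\phi)-\pi_t(\phi)|\le2s\|\phi\|_\infty/t$. Hence $\mu$ is invariant, and so it is carried by $\Delta$.

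For $(a)$, take $\pi=\nu\otimes\nu'$ with $\nu'\in\Ione$. The marginals of $\mu$ are $\nu$ and $\nu'$, so $\nu'=\nu$. Moreover, $\nu_\Delta$ is the only distribution on $\Delta$ with marginals $\nu$.

For $(b)$, Ces\`aro's lemma gives $\ES_\pi[1\wedge\lim_tV(Z_t)]=\lim_k\pi_{t_k}(1\wedge V)=\mu(1\wedge V)=0$.
\end{proof}

\noindent$\rhd$ \emph{Excluding invariant distributions off the diagonal.} This is the substance of the main theorem of \cite{LPP}, the $(S,\theta)$-confluence criterion (Theorem~\ref{thm:main} below). Its hypothesis concerns the mean drift of $f_\theta(|X^x_t-X^y_t|_S^2)$, where the \emph{pseudo-scale} function $f_\theta$ may be unbounded both at $0$ and at infinity. The original proof reduces to extremal invariant distributions by compactness and the Krein--Milman theorem, shows that the two paths do not meet, and modifies $\theta$ at infinity. It then applies Birkhoff's theorem twice, together with the strong law for martingales.

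We replace these steps by multiplying $f_\theta'$ by a cutoff which varies slowly on the logarithmic scale. The resulting test function is bounded, so its drift has mean zero under any invariant distribution. The cutoff adds one term to the drift. This term is non-positive at large distances, and the hypothesis on $\theta$ makes it uniformly small at short distances. The same inequality provides the supermartingale needed for pathwise confluence.

\medskip
\noindent$\rhd$ \emph{Earlier work.} The pseudo-scale function, the computation of its drift, the conditioning off the diagonal and the use of a supermartingale all come from \cite{LPP}. Bounding a stationary mean drift by truncation or localization is a classical idea; see Glynn and Zeevi \cite{GZ}. Their bounds rest on a non-negative test function, whereas $f_\theta$ need not be bounded below. Logarithmic cutoffs are borrowed from potential theory, where they show that a point of the plane has zero capacity. A related fact in population dynamics is that a surviving species has zero mean growth rate under an ergodic distribution \cite{HN}. Other criteria for synchronization rely on mixing, local stability and reachability \cite{FGS1,GGH}, none of which is assumed here. We know of no proof of Theorem~\ref{thm:main} other than the original one.

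In dimension one, pathwise confluence goes back to Has'minskii \cite{Has}. Our argument there rests on the familiar fact that ordered random variables with the same law are equal, which is used for monotone random dynamical systems in \cite{CS,FGS2}.

\medskip
Section~\ref{sec:one} treats dimension one and Section~\ref{sec:multi} proves the main theorem. The two sections are independent. Theorems~\ref{thm:one} and~\ref{thm:main} have the same numbers as in the arXiv version of \cite{LPP}, and no result of that paper is used in the proofs. We do not revisit its central limit theorem, which takes uniqueness of the invariant distribution as a hypothesis.

\medskip
\noindent{\sc Notations.} $\bullet$ For a symmetric positive definite matrix $S$, we write $(x|y)_S=(x|Sy)$, $|x|_S^2=(x|x)_S$ and $\|C\|_S^2={\rm Tr}(C^*SC)$, where $C^*$ is the transpose of $C$.

\noindent$\bullet$ Under $\PE_\pi$, the initial value $Z_0$ has law $\pi$ and is independent of $W$.

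\noindent$\bullet$ A semi-group is Feller if it preserves bounded continuous functions.

\noindent$\bullet$ $a^\pm=\max(\pm a,0)$.

\section{The one-dimensional case}\label{sec:one}

Here $d=q=1$. When $b/\sigma^2$ is locally integrable, the scale function and the speed measure are
\[
p(x)=\int_0^x\exp\Big(-\int_0^\xi\frac{2b}{\sigma^2}(u)\,du\Big)d\xi,\qquad M(dx)=\frac{dx}{\sigma^2(x)p'(x)} .
\]

\begin{theorem}\label{thm:one}
Let $b$ and $\sigma$ be continuous, and let $(SDE)$ have pathwise unique strong solutions forming a Feller Markov process. Suppose that $|\sigma(x)-\sigma(y)|\le\lambda(|x-y|)$, where $\lambda$ is increasing, $\lambda(0)=0$ and $\int_{0^+}\lambda^{-2}=\infty$.

\smallskip
\noindent$(a)$ If $\Ione=\{\nu\}$, then $\Itwo=\{\nu_\Delta\}$.

\smallskip
\noindent$(b)$ If $p$ is well defined, $p(\pm\infty)=\pm\infty$ and $M$ is finite, then $\Ione=\{M/M(\R)\}$. Moreover, $a.s.$, $p(X^x_t)-p(X^y_t)\to0$ for all $x,y\in\R$.
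\end{theorem}

\begin{remark}
$\rhd$ Local integrability of $b/\sigma^2$ is no restriction in $(b)$. If the inner integral diverged at a finite point, $p$ would be infinite or constant beyond that point.

\smallskip
\noindent$\rhd$ Claim $(b)$ involves uncountably many starting points, so a version of $(X^x)$ must be fixed. We take any version such that, outside one null set, $X^{-k}\le X^x\le X^k$ for all integers $k\ge|x|$. By \eqref{eq:order} below, the median of $X^{\lfloor x\rfloor}$, $X^x$ and $X^{\lceil x\rceil}$ is such a version.
\end{remark}

\begin{proof}
By pathwise uniqueness, two solutions coincide after their first meeting. As the paths are continuous,
\begin{equation}\label{eq:order}
x\le y\quad\Longrightarrow\quad X^x_t\le X^y_t\ \text{ for all }t\ge0,\quad a.s.
\end{equation}

\noindent$(a)$ Let $\mu\in\Itwo$. By \eqref{eq:order}, $X^x_t\vee X^y_t=X^{x\vee y}_t$, so the law of $x\vee y$ under $\mu$ is invariant for $(P_t)$. Thus $x$, $y$ and $x\vee y$ all have law $\nu$, and
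\[
\int|\arctan x-\arctan y|\,d\mu=\int\big(2\arctan(x\vee y)-\arctan x-\arctan y\big)\,d\mu=0 .
\]
Hence $\mu=\nu_\Delta$.

\smallskip
\noindent$(b)$ If $\sigma(a)=0$, then $\sigma^{-2}\ge\lambda(|\cdot-a|)^{-2}$, and $M$ is infinite near $a$. So $\sigma$ has no zero, $p$ is $\mathcal C^2$, and $p(X^x_t)$ is a local martingale. Since $p(\pm\infty)=\pm\infty$, the diffusion is regular and recurrent. For such a diffusion with finite speed measure, it is classical that $\nu=M/M(\R)$ is the only invariant distribution \cite[\S V.54]{RW}. By \eqref{eq:order},
\[
\ES|\arctan X^x_t-\arctan X^y_t|=|P_t\arctan(x)-P_t\arctan(y)| ,
\]
so $x\mapsto X^x_t$ is continuous in probability and $(Q_t)$ is Feller.

Let $V(x,y)=|p(x)-p(y)|$. By \eqref{eq:order} again, $V(Z_t)$ is a non-negative local martingale, so it converges $a.s.$ Claim $(a)$ and Lemma~\ref{lem:KB}$(b)$, with $\pi=\nu\otimes\nu$, show that the limit is $0$ for $\pi$-almost every starting pair. Since $\nu$ has full support, each interval $[-k,k]$ lies between the two points of such a pair. Therefore, $a.s.$, $p(X^k_t)-p(X^{-k}_t)\to0$ for every integer $k\ge1$. This difference dominates $|p(X^x_t)-p(X^y_t)|$ for all $x,y\in[-k,k]$.
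\end{proof}

\section{The multidimensional case}\label{sec:multi}

\subsection{The $(S,\theta)$-confluence criterion}

Fix a symmetric positive definite matrix $S$. Throughout this section, $\sigma$ is Lipschitz continuous, and $b$ is continuous with
\[
[b]_{S,+}=\sup_{x\ne y}\frac{(b(x)-b(y)|x-y)_S}{|x-y|_S^2}<\infty .
\]
Define three functions of $(x,y)$:
\begin{gather*}
r=|x-y|_S^2,\qquad B=(\sigma(x)-\sigma(y))^*S(x-y),\\
A=(b(x)-b(y)|x-y)_S+\tfrac12\|\sigma(x)-\sigma(y)\|_S^2 .
\end{gather*}
The assumptions provide a constant $K\ge0$ such that
\begin{equation}\label{eq:K}
A\le Kr\qquad\text{and}\qquad|B|^2\le Kr^2 .
\end{equation}
They also give $2(b(x)|x)_S+\|\sigma(x)\|_S^2\le C(1+|x|_S^2)$. For continuous coefficients, this bound and $A\le Kr$ ensure that $(SDE)$ has a unique global strong solution \cite[Theorem 3.1.1]{PR}, which is then a Markov process. The process $R_t=r(Z_t)$ satisfies
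\begin{equation}\label{eq:R}
dR_t=2A(Z_t)\,dt+2\,(B(Z_t)|dW_t).
\end{equation}
In particular $\ES R_t\le e^{2Kt}r(x,y)$, so $x\mapsto X^x_t$ is continuous in probability and $(Q_t)$ is Feller.

For a continuous function $\theta:(0,\infty)\to\R_+$, set, as in \cite{LPP},
\[
f_\theta(u)=\int_1^u\exp\Big(\int_\xi^1\frac{\theta(w)}w\,dw\Big)d\xi\quad(u>0),\qquad
\Psi_{\theta,S}=A-\theta(r)\frac{|B|^2}{r}\quad\text{on }\Delta^c .
\]
Let $\mathcal P^\star$ be the set of distributions on $\R^d\times\R^d$ which give no mass to $\Delta$ and whose marginals both belong to $\Ione$.

\begin{theorem}\label{thm:main}
$(a)$ \emph{Weak confluence.} Suppose that $\Ione\neq\emptyset$ and that, for each $m\in\mathcal P^\star$, some continuous $\theta:(0,\infty)\to\R_+$ satisfies
\[
(i)\ \ \limsup_{u\to0^+}\int_u^1\frac{\theta(w)-1}{w}\,dw<\infty,\qquad\quad
(ii)\ \ \int f_\theta'(r)\,\Psi_{\theta,S}\,dm<0 .
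\]
Then $\Ione$ has a single element $\nu$, and $\Itwo=\{\nu_\Delta\}$.

\smallskip
\noindent$(b)$ \emph{Pathwise confluence.} Suppose that some continuous $\theta:(0,\infty)\to\R_+$ satisfies
\begin{equation}\label{eq:b}
\int_0^1f_\theta'(u)\,du<\infty\qquad\text{and}\qquad\Psi_{\theta,S}<0\ \text{ on }\Delta^c ,
\end{equation}
and that $\big(\frac1t\int_0^tP_s(x,\cdot)\,ds\big)_{t\ge1}$ is tight for each $x$. Then, for all $x,y\in\R^d$, $X^x_t-X^y_t\to0$ $a.s.$ as $t\to\infty$.
\end{theorem}

\begin{remark}
$\rhd$ This is Theorem 2 of \cite{LPP} without the assumption that $\Ione$ is weakly compact. As there, $\theta$ may depend on $m$.

\smallskip
\noindent$\rhd$ The integrand $h$ in $(ii)$ may be unbounded in both directions. We read $(ii)$ as $\int h^+dm<\int h^-dm\le\infty$, which just says that the integral exists and is negative. No other integrability is required.
\end{remark}

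\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\sc Step 1 (The cutoff).} Let $\theta$ satisfy $(i)$, and write $f=f_\theta$. Since $\log(uf'(u))=\int_u^1\frac{\theta(w)-1}{w}dw$, condition $(i)$ says that
\[
G:=\sup_{0<u\le1}uf'(u)<\infty .
\]
Put $h=f'(r)\Psi_{\theta,S}$ on $\Delta^c$ and $h=0$ on $\Delta$. Since $uf''(u)=-\theta(u)f'(u)$, we have $h=f'(r)A+f''(r)|B|^2$ on $\Delta^c$. For $n\ge1$, define
\[
\kappa_n(u)=\Big[\Big(1-\frac{\log^2u}{n^2}\Big)^{+}\Big]^2,\quad\kappa_n(0)=0,\qquad F_n(u)=\int_0^u\kappa_n(v)f'(v)\,dv .
\]
The function $\kappa_n$ is $\mathcal C^1$, vanishes outside $[e^{-n},e^n]$, and increases to $1$ on $(0,\infty)$ as $n\to\infty$. Moreover,
\[
u\kappa_n'(u)\le4/n\ \text{ for }u\le1,\qquad\kappa_n'(u)\le0\ \text{ for }u\ge1 .
\]
Together with \eqref{eq:K}, this gives $\kappa_n'(r)f'(r)|B|^2\le K\,(r\kappa_n'(r))^+\,rf'(r)\le\varepsilon_n$, where $\varepsilon_n=4KG/n$. Hence
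\[
F_n'(r)A+F_n''(r)|B|^2\le\kappa_n(r)h+\varepsilon_n .
\]
This also holds on $\Delta$, where the left-hand side vanishes. The function $F_n$ is bounded and $\mathcal C^2$ on $\R_+$. By \eqref{eq:R} and It\^o's formula, for any initial law and $0\le s\le t$,
\begin{equation}\label{eq:key}
F_n(R_t)-F_n(R_s)\le2\int_s^t\big(\kappa_n(R_v)h(Z_v)+\varepsilon_n\big)\,dv+N_t-N_s ,
\end{equation}
where $dN_t=2F_n'(R_t)(B(Z_t)|dW_t)$. By \eqref{eq:K}, both $|F_n'(r)B|$ and $\kappa_n(r)h^+$ are bounded by a constant times the bounded function $rF_n'(r)$. In particular, $N$ is a martingale.

\smallskip
\noindent{\sc Step 2 (Claim $(a)$).} Let $\mu\in\Itwo$. Take expectations under $\PE_\mu$ in \eqref{eq:key}, with $s=0$ and $t=1$. The left-hand side has mean zero by stationarity, so
\[
\int\kappa_n(r)h^-\,d\mu\le\int\kappa_n(r)h^+\,d\mu+\varepsilon_n .
\]
By monotone convergence,
\begin{equation}\label{eq:mean}
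\int h^-\,d\mu\le\int h^+\,d\mu\qquad\text{for every $\mu\in\Itwo$ and every $\theta$ satisfying $(i)$.}
\end{equation}

Suppose now that some $\mu\in\Itwo$ has $\mu(\Delta^c)>0$, and let $\mu_0=\mu(\cdot\cap\Delta)$. The measure $\mu_0Q_t$ is carried by $\Delta$ and dominated by $\mu Q_t=\mu$, hence by $\mu_0$. It has the same mass as $\mu_0$, so it equals $\mu_0$. Therefore $m=(\mu-\mu_0)/\mu(\Delta^c)$ is invariant, and so it belongs to $\mathcal P^\star$. For the function $\theta$ associated with $m$, condition $(ii)$ contradicts \eqref{eq:mean} applied to $m$. Thus every element of $\Itwo$ is carried by $\Delta$, and Lemma~\ref{lem:KB}$(a)$ gives the claim.

\smallskip
\noindent{\sc Step 3 (Claim $(b)$).} Let $\theta$ satisfy \eqref{eq:b}, and set $F(u)=\int_0^uf'$. As $f'$ is non-increasing, $uf'(u)\le F(1)$ on $(0,1]$, so $(i)$ holds. Since $h<0$ on $\Delta^c$, \eqref{eq:mean} shows that every element of $\Itwo$ is carried by $\Delta$.

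Start $Z$ from $(x,y)$. By \eqref{eq:key},
\[
\ES[F_n(R_t)\,|\,\mathcal F_s]\le F_n(R_s)+2\varepsilon_n(t-s).
\]
Since $F_n\uparrow F$, the process $F(R_t)$ is a non-negative continuous supermartingale, and so it converges $a.s.$ By Lemma~\ref{lem:KB}$(b)$, with $V=F(r)$ and $\pi=\delta_{(x,y)}$, its limit is $0$. As $F$ is strictly increasing with $F(0)=0$, we conclude that $R_t\to0$ $a.s.$
\end{proof}

\subsection{On the tightness assumption}

Proposition 2 of \cite{LPP} dispenses with tightness in claim $(b)$ when $0<\theta\le1$, at the price of a directional ellipticity condition on $\sigma$. If an invariant distribution exists, as is assumed in that paper, the ellipticity condition can be dropped too.

\begin{prop}
Suppose that $\Ione\ne\emptyset$ and that $\theta$ satisfies \eqref{eq:b} and $\int_1^\infty f'_\theta=\infty$. (The last condition holds if $\theta\le1$ on $[1,\infty)$.) Then $(P_t(x,\cdot))_{t\ge0}$ is tight for each $x$, so pathwise confluence holds.
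\end{prop}

\begin{proof}
The supermartingale property in Step 3 did not use tightness. With Markov's inequality, it gives, for $L>0$ and all $x,y,t$,
\[
\PE(|X^x_t|_S>2L)\le\PE(|X^y_t|_S>L)+1\wedge\frac{F(r(x,y))}{F(L^2)} .
\]
Integrate in $y$ against some $\nu\in\Ione$. The right-hand side then no longer depends on $t$. Since $F(\infty)=\infty$, it tends to $0$ as $L\to\infty$ by dominated convergence.
\end{proof}

\begin{thebibliography}{FGS17b}
\small

\bibitem[CS04]{CS} I.~Chueshov and M.~Scheutzow. On the structure of attractors and invariant measures for a class of monotone random systems. \emph{Dyn. Syst.} 19:127--144, 2004.

\bibitem[FGS17a]{FGS1} F.~Flandoli, B.~Gess and M.~Scheutzow. Synchronization by noise. \emph{Probab. Theory Related Fields} 168:511--556, 2017.

\bibitem[FGS17b]{FGS2} F.~Flandoli, B.~Gess and M.~Scheutzow. Synchronization by noise for order-preserving random dynamical systems. \emph{Ann. Probab.} 45:1325--1350, 2017.

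\bibitem[GGH26]{GGH} B.~Gess, R.~S.~Gvalani and S.~Hu. Weak synchronisation for McKean--Vlasov SDEs. arXiv:2609.09100, 2026.

\bibitem[GZ08]{GZ} P.~W.~Glynn and A.~Zeevi. Bounding stationary expectations of Markov processes. In \emph{Markov Processes and Related Topics}, IMS Collections 4, 195--214, 2008.

\bibitem[Has80]{Has} R.~Z.~Has'minskii. \emph{Stochastic Stability of Differential Equations}. Sijthoff \& Noordhoff, 1980.

\bibitem[HN18]{HN} A.~Hening and D.~H.~Nguyen. Coexistence and extinction for stochastic Kolmogorov systems. \emph{Ann. Appl. Probab.} 28:1893--1942, 2018.

\bibitem[LPP15]{LPP} V.~Lemaire, G.~Pag\`es and F.~Panloup. Invariant measure of duplicated diffusions and application to Richardson--Romberg extrapolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51(4):1562--1596, 2015. Numbering follows arXiv:1302.1651, version dated November 25, 2013.

\bibitem[PR07]{PR} C.~Pr\'ev\^ot and M.~R\"ockner. \emph{A Concise Course on Stochastic Partial Differential Equations}. Lecture Notes in Math. 1905, Springer, 2007.

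\bibitem[RW00]{RW} L.~C.~G.~Rogers and D.~Williams. \emph{Diffusions, Markov Processes and Martingales}, Vol.~2. Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
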